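\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\Orth}{\mathcal O}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cvx}{\le_{cvx}}
\newcommand{\cqfd}{\hfill$\Box$\medskip}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Dfn}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}
\title{\bf A short proof of the convex domination theorem for {\em ARCH} models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jourdain and Pag\`es proved that truncating or quantizing the radial noise of an {\em ARCH} model with convex coefficients lowers the law of its whole path in the convex order. We give a short, self-contained proof of this theorem. Its matrix part comes down to one subgradient and one singular value decomposition, whatever the dimensions and ranks, and its dynamic part to one forward induction. A variant of the same computation shows that it is enough for each coefficient $\vartheta$ to make all the functions $x\mapsto|\vartheta^*(x)\xi|$ convex, a condition which is already necessary for one time step.
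\end{abstract}

\section{Introduction}

Two integrable random vectors $Y'$ and $Y$ with values in $\R^m$ are in the convex order, written $Y'\cvx Y$, when
\[
\E\,\Phi(Y')\le\E\,\Phi(Y)\quad\mbox{for every convex function }\Phi:\R^m\to\R .
\]
It suffices to check this for Lipschitz convex $\Phi$. Indeed, every convex function on $\R^m$ is a non-decreasing limit of maxima of finitely many affine functions, and monotone convergence applies.

This note compares, for this order, the paths of an {\em ARCH} model and of its approximation:
\begin{align}
X_{k+1}&=X_k+\vartheta_k(X_k)Z_{k+1},&&k=0:n-1,\label{eq:X}\\
\breve X_{k+1}&=\breve X_k+\vartheta_k(\breve X_k)\breve Z_{k+1},&&k=0:n-1,\qquad \breve X_0=g_0(X_0).\label{eq:Xb}
\end{align}
Throughout, the $\R^d$-valued vector $X_0$ and the centered $\R^q$-valued vectors $Z_1,\dots,Z_n$ are independent and integrable. The vectors $\breve X_0$ and $\breve Z_k$ are integrable Borel functions of $X_0$ and $Z_k$ respectively. The coefficients $\vartheta_k$ are Borel functions with linear growth, with values in the $d\times q$ matrices. By independence, all the $X_k$ and $\breve X_k$ are then integrable.

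Jourdain and Pag\`es~\cite{JP} use~\eqref{eq:Xb}, with $\breve Z_k$ a truncation or a quantization of $Z_k$, as the first stage of a finitely supported martingale approximation of~\eqref{eq:X}. Their domination theorem \cite[Theorem~3.1]{JP} says that $\breve X_{0:n}\cvx X_{0:n}$ when the noise is radial and the coefficients are convex in a matrix sense. This is the theorem we reprove. The quadratic error bounds of~\cite{JP} are independent of it and are not revisited.

The original proof has two parts. The first is the implication
\begin{equation}\label{eq:radial}
AA^*\le BB^*\ \Longrightarrow\ AZ\cvx BZ\qquad\mbox{for $Z$ integrable and radial}
\end{equation}
(see \cite[Lemma~3.2]{JP}). It is first obtained for diagonal matrices, one coordinate at a time. Square matrices are handled by passing to symmetric square roots, inverting $\sqrt{BB^*+\varepsilon I}$, diagonalizing again and letting $\varepsilon\to0$. Two further reductions deal with $d<q$ and $d>q$. The second part follows the dynamic programming method of Pag\`es~\cite{Pag}. A family of value functions is attached to each chain, and successive backward inductions give their growth, their representation as conditional expectations, their convexity and their ordering.

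To our knowledge, later works either quote~\eqref{eq:radial}, as Gu\'eant~\cite{Gue} does, or use Gaussian noise, as in~\cite{LP,CDX}. In the Gaussian case, \eqref{eq:radial} follows by adding to $AZ$ an independent Gaussian vector with covariance $BB^*-AA^*$ (see \cite[Remark~3.1]{JP}), but this shortcut is not available for a general radial law.

We shorten both parts. For the first, we fix the test function and let the orthogonal transformation of the noise depend on it. A subgradient then reduces the question to an inequality between two traces, which takes one line (Lemma~\ref{lem:key}). For the second, we regard the whole past $X_{0:k}$ as the state and go forward in time, so that no value function has to be constructed.

The tools are classical. Choosing an orthogonal matrix by the singular value decomposition goes back to von Neumann's trace inequality~\cite{vN}. Comparing invariant convex functions through linear forms on orbits is a basic idea of group majorization~\cite{EP,GW}. The forward induction is the usual comparison of Markov chains with a monotone kernel \cite[Chapter~5]{MS}, which is applied to one-time marginals in~\cite{LP,CDX}. The function $\Psi$ and the convexity estimate~\eqref{eq:chain} below are kept from~\cite{JP}.

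Section~\ref{sec:dom} contains the proof, followed by the scalar case and by the comparison of two models with different coefficients. Section~\ref{sec:gen}, which the proof does not use, weakens the convexity assumption and relates the result to recent work on Gaussian mixtures~\cite{JPmix,Gue}.

\medskip
\noindent{\sc Definitions and notations.}

\noindent$\bullet$ We write $x_{0:k}=(x_0,\dots,x_k)$. The Euclidean inner product and norm are $u\cdot v$ and $|u|$.

\noindent$\bullet$ $\M_{d,q}$ is the space of real $d\times q$ matrices, $A^*$ is the transpose of $A$ and $\langle A,B\rangle=\Tr(A^*B)$.

\noindent$\bullet$ $A\preceq B$ stands for $AA^*\le BB^*$, that is, $|A^*\xi|\le|B^*\xi|$ for every $\xi\in\R^d$.

\noindent$\bullet$ $\Orth(q)$ is the orthogonal group. A random vector $Z$ is {\em radial} if $OZ$ has the law of $Z$ for every $O\in\Orth(q)$.

\section{Convex domination of $(\breve X_k)_{k=0:n}$ by $(X_k)_{k=0:n}$}\label{sec:dom}

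\subsection{The domination theorem}

\begin{Dfn}[\cite{JP}]\label{def:cvx}
We call $\vartheta:\R^d\to\M_{d,q}$ convex when, for all $x,y\in\R^d$ and $\alpha\in[0,1]$, some $O\in\Orth(q)$ satisfies
\begin{equation}\label{eq:cvx}
\vartheta\big(\alpha x+(1-\alpha)y\big)\preceq\alpha\vartheta(x)+(1-\alpha)\vartheta(y)O .
\end{equation}
\end{Dfn}

\begin{Thm}[Domination]\label{thm:dom}
Suppose that $g_0(X_0)\cvx X_0$ and that, for $k=0:n-1$, $Z_{k+1}$ is radial and $\vartheta_k$ is convex. Then
\[
\breve X_{0:n}\cvx X_{0:n}
\]
in each of the following two cases.

\smallskip
\noindent$(a)$ {\em Truncation.} For $k=1:n$, $\breve Z_k=Z_k{\bf 1}_{\{Z_k\in A_k\}}$, where the Borel set $A_k$ is such that $\E\,\breve Z_k=0$.

\smallskip
\noindent$(b)$ {\em Quantization.} For $k=1:n$, $\breve Z_k$ is a Voronoi quantization of $Z_k$ (a nearest neighbour projection on a finite grid) which is stationary: $\E(Z_k\,|\,\breve Z_k)=\breve Z_k$.

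\smallskip
\noindent$(c)$ {\em Scalar setting.} If $d=q=1$, claims $(a)$ and $(b)$ still hold when the assumption on $(Z_{k+1},\vartheta_k)$ is replaced by the following one: $|\vartheta_k|$ is convex, and either $Z_{k+1}$ is symmetric or $\vartheta_k$ is continuous.
\end{Thm}

The theorem follows from a property of a single transition.

\begin{Pro}[One step preserves convexity]\label{pro:step}
Let $Z$ be integrable and radial, let $\vartheta:\R^d\to\M_{d,q}$ be convex and let $\Phi:(\R^d)^{k+2}\to\R$ be Lipschitz and convex. Then
\begin{equation}\label{eq:F}
F(x)=\E\,\Phi\big(x,\,x_k+\vartheta(x_k)Z\big),\qquad x=x_{0:k}\in(\R^d)^{k+1},
\end{equation}
is a convex function.
\end{Pro}

\noindent{\bf Proof of Theorem~\ref{thm:dom}$(a)$ and $(b)$.}
The identity $\E(Z_k\,|\,\breve Z_k)=\breve Z_k$ also holds in case $(a)$, because $Z_k-\breve Z_k$ is centered and vanishes outside the event $\{\breve Z_k=0\}$. In both cases, Jensen's inequality gives $\breve Z_k\cvx Z_k$.

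Suppose that $\breve X_{0:k}\cvx X_{0:k}$, which is true for $k=0$. Let $\Phi$ be Lipschitz and convex, and define $F$ by~\eqref{eq:F} with $(\vartheta,Z)=(\vartheta_k,Z_{k+1})$. Since each innovation is independent of the past,
\[
\E\,\Phi(\breve X_{0:k+1})\le\E\,F(\breve X_{0:k})\le\E\,F(X_{0:k})=\E\,\Phi(X_{0:k+1}).
\]
The first inequality is $\breve Z_{k+1}\cvx Z_{k+1}$, applied for fixed $x$ to $z\mapsto\Phi(x,x_k+\vartheta_k(x_k)z)$. The second is the induction hypothesis, applied to the convex function $F$.\cqfd

The only fact about matrices needed for the proposition is the next lemma.

\begin{Lem}\label{lem:key}
Let $h:\M_{d,q}\to\R$ be convex and let $A\preceq B$. Then $h(A)\le h(BO)$ for some $O\in\Orth(q)$.
\end{Lem}

\noindent{\bf Proof.}
Let $M$ be a subgradient of $h$ at $A$. The singular value decomposition of the $q\times q$ matrix $B^*M$ gives an orthonormal basis $(e_i)$ of $\R^q$, numbers $s_i\ge0$ and $O\in\Orth(q)$ with $B^*Me_i=s_i\,Oe_i$. Then
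\[
\langle A,M\rangle=\sum_i e_i\cdot A^*Me_i\le\sum_i|A^*Me_i|\le\sum_i|B^*Me_i|=\sum_i Oe_i\cdot B^*Me_i=\langle BO,M\rangle,
\]
so that $h(BO)\ge h(A)+\langle BO-A,M\rangle\ge h(A)$.\cqfd

\noindent{\bf Proof of Proposition~\ref{pro:step}.}
The function $\Psi(x,U)=\E\,\Phi(x,x_k+UZ)$ is finite and convex on $(\R^d)^{k+1}\times\M_{d,q}$. Let $w=\alpha x+(1-\alpha)y$ with $\alpha\in[0,1]$. Apply Lemma~\ref{lem:key} to $h=\Psi(w,\cdot)$ and to the two sides of~\eqref{eq:cvx} written at $x_k,y_k$. It provides $O_1,O_2\in\Orth(q)$ such that
\begin{equation}\label{eq:chain}
\begin{aligned}
F(w)=\Psi\big(w,\vartheta(w_k)\big)&\le\Psi\big(w,\,\alpha\vartheta(x_k)O_1+(1-\alpha)\vartheta(y_k)O_2\big)\\
&\le\alpha\Psi\big(x,\vartheta(x_k)O_1\big)+(1-\alpha)\Psi\big(y,\vartheta(y_k)O_2\big).
\end{aligned}
\end{equation}
As $O_1Z$ and $O_2Z$ have the law of $Z$, the last expression equals $\alpha F(x)+(1-\alpha)F(y)$.\cqfd

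\begin{Remark}
$\bullet$ Taking $h(U)=\E\,\varphi(UZ)$ in Lemma~\ref{lem:key}, with $\varphi$ Lipschitz and convex, proves~\eqref{eq:radial}.

\smallskip
\noindent$\bullet$ The lemma is the dual form of the known fact that $A\preceq B$ places $A$ in the convex hull of $B\,\Orth(q)$. The usual route to that fact combines Douglas' factorization $A=BC$, with $C$ a contraction~\cite{Dou}, and the representation of contractions as averages of orthogonal matrices. Neither is needed above.
\end{Remark}

\subsection{The scalar setting}

\noindent{\bf Proof of Theorem~\ref{thm:dom}$(c)$.}
The induction only requires $F$ to be convex. Write $(\vartheta,Z)=(\vartheta_k,Z_{k+1})$. Since $\Orth(1)=\{\pm1\}$, radial means symmetric and~\eqref{eq:cvx} means that $|\vartheta|$ is convex. So Proposition~\ref{pro:step} covers the symmetric case.

Let now $\vartheta$ be continuous. Its positive and negative parts $\vartheta^\pm$ are convex. This is clear if $\vartheta$ has constant sign. Otherwise its zeros form a non-empty interval and, for $c$ in this interval, the two parts are $|\vartheta|(\cdot\vee c)$ and $|\vartheta|(\cdot\wedge c)$, which are convex because $c$ minimizes $|\vartheta|$. As $Z$ is centered, Jensen's inequality gives $\Psi(x,u)\ge\Psi(x,0)$. Hence
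\[
F(x)=\max\big\{\Psi\big(x,\vartheta^+(x_k)\big),\ \Psi\big(x,-\vartheta^-(x_k)\big)\big\},
\]
and the convex functions $(x,u)\mapsto\Psi(x,\pm u)$ are non-decreasing in $u\ge0$. Both terms of the maximum are therefore convex in $x$.\cqfd

\begin{Remark}
The detailed scalar statement \cite[Proposition~3.3]{JP} asks that $Z_{k+1}$ be symmetric or $\vartheta_k$ be non-negative. It is contained in $(c)$, since a convex function on $\R$ is continuous. The convexity of $|\vartheta_k|$ alone is not enough. Take $\vartheta_0=1-2\cdot{\bf 1}_{\{0\}}$, $X_0$ uniform on $\{\pm1\}$, $g_0=0$, and let $\breve Z_1=Z_1$ equal $2$ or $-\frac12$ with probabilities $\frac15$ and $\frac45$. Then $(x_0-x_1-1)^+$ has mean $\frac15$ along $\breve X_{0:1}$ and $0$ along $X_{0:1}$.
\end{Remark}

\subsection{Two models with different coefficients}

In~\cite{JP}, the theorem is derived from a more general comparison, their Proposition~3.1. The same induction proves it, and allows the model which carries the assumptions to change with $k$.

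\begin{Pro}\label{pro:two}
Let $X'_{k+1}=X'_k+\vartheta'_k(X'_k)Z'_{k+1}$ be a second model of the form~\eqref{eq:X}, with $X'_0\cvx X_0$. Suppose that, for each $k=0:n-1$, $Z'_{k+1}\cvx Z_{k+1}$, $\vartheta'_k\preceq\vartheta_k$ pointwise, and one of the pairs $(\vartheta_k,Z_{k+1})$, $(\vartheta'_k,Z'_{k+1})$ consists of a convex coefficient and a radial vector. Then $X'_{0:n}\cvx X_{0:n}$.
\end{Pro}

\noindent{\bf Proof.}
Let $A\preceq B$. By~\eqref{eq:radial}, $AZ'_{k+1}\cvx BZ_{k+1}$: pass through $AZ_{k+1}$ if $Z_{k+1}$ is radial, and through $BZ'_{k+1}$ if $Z'_{k+1}$ is radial. The functions $F$ and $F'$ that~\eqref{eq:F} attaches to the two pairs thus satisfy $F'\le F$. One of them, say $G$, is convex by Proposition~\ref{pro:step}. If $X'_{0:k}\cvx X_{0:k}$, then
\[
\E\,\Phi(X'_{0:k+1})=\E\,F'(X'_{0:k})\le\E\,G(X'_{0:k})\le\E\,G(X_{0:k})\le\E\,F(X_{0:k})=\E\,\Phi(X_{0:k+1}),
\]
which is the induction step.\cqfd

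\section{A generalization: convexity of the projections}\label{sec:gen}

By the triangle inequality, a coefficient which is convex in the sense of Definition~\ref{def:cvx} satisfies
\[
({\cal C})\qquad\forall\,\xi\in\R^d,\quad x\longmapsto|\vartheta^*(x)\xi|\ \mbox{ is convex on }\R^d .
\]
This condition only involves $\vartheta\vartheta^*$, and it is strictly weaker in general. For $d=2$ and $q=1$, the coefficient $\vartheta(s,t)=(s^+,s^-)^*$ satisfies $({\cal C})$, because $|\vartheta^*(s,t)\xi|=|\xi_1|s^++|\xi_2|s^-$. But for $x=(1,0)$, $y=(-1,0)$ and $\alpha=\frac34$, condition~\eqref{eq:cvx} reads $(\frac12,0)^*\preceq(\frac34,\pm\frac14)^*$, which fails at $\xi=(1,\mp3)^*$.

\begin{Thm}\label{thm:gen}
$(a)$ {\em Sufficiency.} Theorem~\ref{thm:dom} and Propositions~\ref{pro:step} and~\ref{pro:two} remain true with $({\cal C})$ in place of Definition~\ref{def:cvx}.

\smallskip
\noindent$(b)$ {\em Necessity.} Let $n=1$ and let $\breve Z_1=Z_1$ be radial and not a.s.\ zero. If $\breve X_{0:1}\cvx X_{0:1}$ whenever $X_0$ takes two values and $\breve X_0=\E\,X_0$, then $\vartheta_0$ satisfies $({\cal C})$.
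\end{Thm}

The proof uses a version of Lemma~\ref{lem:key} with two matrices.

\begin{Lem}\label{lem:two}
Let $h:\M_{d,q}\to\R$ be convex and suppose that $|A^*\xi|\le|B_1^*\xi|+|B_2^*\xi|$ for every $\xi\in\R^d$. Then $h(A)\le h(B_1O_1+B_2O_2)$ for some $O_1,O_2\in\Orth(q)$.
\end{Lem}

\begin{Remark}
Jourdain and Pag\`es~\cite{JPmix} showed that inequalities of this kind are necessary for a centered Gaussian law to be dominated by a Gaussian mixture. Gu\'eant~\cite{Gue} proved that they are sufficient for two centered components, by a coupling built in dimension two and an induction on the dimension. He also observed that his argument applies to linear images of a radial vector in $\R^d$. The idea that projections suffice is thus his. Lemma~\ref{lem:two} gives another proof of his result: take $h(U)=\E\,\varphi(UZ)$, include the weights of the mixture in $B_1$ and $B_2$, and conclude as in~\eqref{eq:chain}.
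\end{Remark}

\noindent{\bf Proof of Lemma~\ref{lem:two}.}
Let $M$ be a subgradient of $h$ at $A$. For $j=1,2$, write the polar decomposition $B_j^*M=O_jS_j$, with $O_j\in\Orth(q)$ and $S_j$ symmetric positive semi-definite. Then $\langle B_jO_j,M\rangle=\Tr\,S_j$ and $|A^*Me|\le|S_1e|+|S_2e|$ for every $e\in\R^q$.

There is a basis $(e_i)$ of $\R^q$ such that $e_\ell\cdot S_je_i=0$ for $\ell\ne i$ and $j=1,2$. Indeed, $S_1+S_2$ defines an inner product on its range. Diagonalize the quadratic form of $S_1$ in a basis of this range which is orthonormal for that product, and add any basis of ${\rm Ker}(S_1+S_2)={\rm Ker}\,S_1\cap{\rm Ker}\,S_2$. If $(v_i)$ is the dual basis, then $S_je_i=(e_i\cdot S_je_i)\,v_i$ is a non-negative multiple of $v_i$. Therefore
\[
\langle A,M\rangle=\sum_iv_i\cdot A^*Me_i\le\sum_i|v_i|\big(|S_1e_i|+|S_2e_i|\big)=\sum_iv_i\cdot(S_1+S_2)e_i=\langle B_1O_1+B_2O_2,M\rangle ,
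\]
and the subgradient inequality concludes.\cqfd

\noindent{\bf Proof of Theorem~\ref{thm:gen}.}
$(a)$ Definition~\ref{def:cvx} was only used for the first inequality in~\eqref{eq:chain}. Under $({\cal C})$, that inequality is Lemma~\ref{lem:two} with $h=\Psi(w,\cdot)$, $A=\vartheta(w_k)$, $B_1=\alpha\vartheta(x_k)$ and $B_2=(1-\alpha)\vartheta(y_k)$.

\smallskip
\noindent$(b)$ Since $Z_1$ is radial and not a.s.\ zero, there is $c>0$ such that $\E\,|u\cdot Z_1|=c|u|$ for every $u\in\R^q$. The test function $\Phi(x_0,x_1)=|\xi\cdot(x_1-x_0)|$ then gives $|\vartheta_0^*(\E X_0)\xi|\le\E\,|\vartheta_0^*(X_0)\xi|$ for every two-valued $X_0$, which is $({\cal C})$.\cqfd

\begin{thebibliography}{99}

\bibitem{CDX} D.~Cui, S.~Deng and Y.~Xiang. Convex ordering for graphon mean-field systems. arXiv:2608.19576, 2026.

\bibitem{Dou} R.~G.~Douglas. On majorization, factorization, and range inclusion of operators on Hilbert space. {\em Proc. Amer. Math. Soc.}, 17:413--415, 1966.

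\bibitem{EP} M.~L.~Eaton and M.~D.~Perlman. Reflection groups, generalized Schur functions, and the geometry of majorization. {\em Ann. Probab.}, 5:829--860, 1977.

\bibitem{GW} A.~Giovagnoli and H.~P.~Wynn. G-majorization with applications to matrix orderings. {\em Linear Algebra Appl.}, 67:111--135, 1985.

\bibitem{Gue} O.~Gu\'eant. Convex order beyond dimension one: projection tests, counterexamples and Gaussian mixtures. arXiv:2610.07404, 2026.

\bibitem{JP} B.~Jourdain and G.~Pag\`es. Convex order, quantization and monotone approximations of ARCH models. {\em J. Theoret. Probab.}, 35, 2022. Statement numbers refer to arXiv:1910.00799.

\bibitem{JPmix} B.~Jourdain and G.~Pag\`es. Convex comparison of Gaussian mixtures. arXiv:2410.07958, 2024.

\bibitem{LP} Y.~Liu and G.~Pag\`es. Functional convex order for the scaled McKean--Vlasov processes. {\em Ann. Appl. Probab.}, 33, 2023.

\bibitem{MS} A.~M\"uller and D.~Stoyan. {\em Comparison Methods for Stochastic Models and Risks}. Wiley, 2002.

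\bibitem{vN} J.~von Neumann. Some matrix-inequalities and metrization of matric-space. {\em Tomsk Univ. Rev.}, 1:286--300, 1937.

\bibitem{Pag} G.~Pag\`es. Convex order for path-dependent derivatives: a dynamic programming approach. In {\em S\'eminaire de Probabilit\'es XLVIII}. Springer, 2016. arXiv:1407.6348.

\end{thebibliography}
\end{document}
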